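\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Coh}{\mathscr{C}oh}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
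\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fm}{\mathfrak{m}}

\title[Compact moduli of sheaves and complexes on curves]{Compact moduli of sheaves on singular curves\\ and of complexes on smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an integral projective curve which is not rational or has a double point. Its singularities are otherwise arbitrary. We prove that, for each positive rank and each degree, the semistable sheaves form the only nonempty open substack of coherent sheaves on $C$ with a universally closed adequate moduli space. For smooth curves of positive genus we prove the same in the stack of complexes, up to shifts. Uniqueness can fail for reducible curves and for nonreduced curves.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

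Let $C$ be an integral projective curve over an algebraically closed field $k$ of any characteristic. We write $\Coh_\alpha$ for the stack of coherent sheaves on $C$ of class $\alpha=(r,\chi)$, where $r>0$ is the rank and $\chi$ is the Euler characteristic. Its open substack $\Coh_\alpha^{ss}$ of semistable sheaves has a projective moduli space.

Fernandez Herrero, Wei{\ss}mann and Zhang \cite[Thm.~1.1]{FHWZ} showed that if $C$ is smooth of genus at least $2$, then no other nonempty open substack of $\Coh_\alpha$ has a universally closed adequate moduli space. Their proof relies on the irreducibility of the Harder--Narasimhan strata and of the Luna strata. This is not available on a singular curve, where even the moduli space of rank one sheaves can be reducible \cite{AIK}. We show that the conclusion nevertheless holds under the following assumption:
\begin{equation}\tag{$*$}\label{star}
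\text{$C$ is not rational, or $C$ has at least one point of multiplicity two.}
\end{equation}

\begin{theorem}[= Theorem \ref{thm:sheaves}]\label{thm:A}
Let $C$ be an integral projective curve over $k$ satisfying \eqref{star}, and let $\alpha$ be a class of positive rank. For a nonempty open substack $\sU\subset\Coh_\alpha$, the following are equivalent:
\begin{enumerate}
\item $\sU$ has a universally closed adequate moduli space;
\item $\sU$ is of finite type and universally closed over $k$, and its closed points have reductive automorphism groups;
\item $\sU=\Coh_\alpha^{ss}$.
\end{enumerate}
\end{theorem}

Thus, if the geometric genus is positive, nothing at all is assumed about the singularities: they need not be planar, Gorenstein or smoothable. A rational curve is covered as soon as one of its singular points is a double point, such as a node, an ordinary cusp or a tacnode. In particular the theorem applies to all irreducible stable curves.

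\begin{remark}
Neither reducedness nor irreducibility can be dropped (Section~\ref{sec:exotic}). The equivalence is easy for $\mathbb P^1$ (Remark~\ref{rem:P1}). The integral curves for which we neither prove nor disprove it are therefore the singular rational curves all of whose singular points have multiplicity at least $3$.
\end{remark}

For smooth curves we also enlarge the ambient stack. Let $\sD_\alpha$ be Lieblich's stack \cite{Lie} of objects $E\in D^b(C)$ of class $\alpha$ with $\Ext^{<0}(E,E)=0$. It contains the even shifts of $\Coh_\alpha$ as disjoint open substacks.

\begin{theorem}[= Theorem \ref{thm:complexes}]\label{thm:B}
Let $C$ be smooth of genus at least $1$, and let $\alpha$ have positive rank. An open substack of $\sD_\alpha$ has a universally closed adequate moduli space if and only if it is a finite union of substacks $\Coh^{ss}_\alpha[2n]$ with $n\in\mathbb Z$.
\end{theorem}

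This is in the spirit of Macr\`i's classification of Bridgeland stability conditions on such curves \cite{Mac}, but here the open substack is not assumed to come from a stability condition.

Among related results, Wei{\ss}mann and Zhang \cite{WZ} characterize the semistable locus on a smooth curve by means of schematic moduli spaces, and Zhang \cite{Zha} proves that a stack of finite type has only finitely many universally closed open substacks. On reducible curves, open substacks of rank one sheaves with proper moduli spaces are studied by Fava, Pagani and Viviani \cite{FPV}.

We keep the plan of \cite{FHWZ}. Unstable sheaves are excluded by finding a morphism between the extreme Harder--Narasimhan factors of a closed point, and the semistable locus is then handled by comparing dimensions of automorphism groups. In place of Lange's conjecture we use an elementary construction along the Farey tree. The main new ingredient is the following substitute for irreducibility.

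\begin{theorem}[= Theorem \ref{thm:components}]\label{thm:C}
Assume \eqref{star}. There is a finite birational morphism $\rho\colon C'\to C$, with $C'$ integral of positive arithmetic genus, with the following property. For any nonzero vector bundles $\cV_1,\dots,\cV_n$ on $C'$, the split filtered sheaf $\rho_*\cV_1\oplus\dots\oplus\rho_*\cV_n$ lies on every irreducible component of the stack of filtered sheaves on $C$ with torsion-free graded pieces of the same classes.
\end{theorem}

\section*{Notation and conventions}

Outside Section~\ref{sec:exotic}, $C$ is an integral projective curve over $k$ with function field $K$. Points are $k$-points. The slope of a class $(r,\chi)$ is $\mu=\chi/r$, and (semi)stable sheaves are torsion-free by definition. The stacks $\Coh_\alpha$ and $\sD_\alpha$ are algebraic and locally of finite type, with affine diagonal \cite{Lie,SP}. The open substack $\Coh_\alpha^{ss}$ has a projective adequate moduli space $\pi\colon\Coh_\alpha^{ss}\to M_\alpha$, and two sheaves have the same image under $\pi$ exactly when they have the same Jordan--H\"older factors \cite{Ses,Lan,Alp}.

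We call a stack \emph{compact} if it is of finite type and universally closed over $k$. A stack proper over a compact stack is compact. The image of a compact stack in a separated $k$-scheme is closed, as one sees by factoring through the graph. Every nonempty closed subset of a compact stack contains a closed point.

We call an open substack of $\Coh_\alpha$ or $\sD_\alpha$ \emph{admissible} if it is compact and its closed points have reductive automorphism groups. An open substack with a universally closed adequate moduli space is admissible. Indeed, the moduli space is quasi-compact \cite[Tag 04XW]{SP}, the morphism to it is quasi-compact and universally closed \cite[Thm.~5.3.1]{Alp}, and the stabilizers of closed points, which are smooth and connected here, are geometrically reductive \cite[Prop.~9.3.4]{Alp}.

If $I\subset\End(E)$ is a nilpotent two-sided ideal, then $1+I$ is a smooth connected unipotent normal subgroup of $\Aut(E)$. Hence \emph{the algebra $\End(E)$ is semisimple for every closed point $E$ of an admissible open substack} (compare \cite[\S2]{FHWZ}).

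\section{Components of the stack of filtered sheaves}\label{sec:filtered}

Fix classes $\vec\alpha=(\alpha_1,\dots,\alpha_n)$ of positive rank. Let $\sF=\sF_{\vec\alpha}$ be the stack of filtered sheaves $0=\cE_0\subset\dots\subset\cE_n=\cE$ whose graded pieces $\gr_i\cE$ are flat families of torsion-free sheaves of class $\alpha_i$. It is open in a relative flag Quot scheme over the stack of coherent sheaves, so it is algebraic and locally of finite type.

\subsection{Lattices and local types}

Let $x\in C$, let $(\cO,\fm)$ be its local ring, and let $\tO\subset K$ be the normalization of $\cO$, a semilocal principal ideal domain. Let $V$ be a finite-dimensional $K$-vector space with a flag $V_\bullet$. A \emph{lattice} is a finitely generated $\cO$-submodule $\Lambda\subset V$ spanning $V$. It is filtered by $\Lambda_i=\Lambda\cap V_i$. The relative index of two lattices is
\[
[\Lambda:\Lambda']=\dim_k\Lambda/(\Lambda\cap\Lambda')-\dim_k\Lambda'/(\Lambda\cap\Lambda').
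\]

A \emph{family} over an irreducible variety $B$ consists of lattices $\Lambda(b)$, lying between two fixed lattices $\Lambda^-\subset\Lambda^+$, such that $b\mapsto\Lambda(b)/\Lambda^-$ is a morphism to a Grassmannian of $\Lambda^+/\Lambda^-$. The functions $b\mapsto[\Lambda(b)_i:\Lambda^-_i]$ are upper semicontinuous. We call the family \emph{flat} if they are all constant. In that case the spaces $\Lambda(b)_i/\Lambda_i^-$ form nested subbundles over $B$, and each $\gr_i\Lambda(b)$ is again a family.

Suppose that one member of a flat family is the stalk $\cE_x$ of a point $\cE\in\sF$. Replacing $\cE_x$ by $\Lambda(b)$, and keeping all other stalks, defines a morphism $B\to\sF$. Indeed, each graded piece of the resulting sheaf on $C\times B$ is an extension of a sheaf finite and flat over $B$ by a constant family. We refer to this as \emph{gluing} the family into $\cE$.

We write $\Lambda\rightsquigarrow\Lambda'$ if there is a flat family whose general member is isomorphic to $\Lambda$ and some member of which is isomorphic to $\Lambda'$, as filtered modules. We say that $\Lambda$ \emph{degenerates} to $\Lambda'$ if they are joined by a finite chain $\Lambda\rightsquigarrow\dots\rightsquigarrow\Lambda'$.

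The \emph{local type} $\tau$ of $\cE\in\sF$ is the collection of isomorphism classes of its filtered stalks at the singular points of $C$. Let $\sF(\tau)$ be the set of points of $\sF$ of local type $\tau$.

\begin{lemma}\label{lem:types}
If $\sF(\tau)$ is nonempty, then it is irreducible. If $\tau$ degenerates to $\tau'$ at every singular point, then $\sF(\tau')$ lies in the closure of $\sF(\tau)$.
\end{lemma}

\begin{proof}
For the second assertion it suffices to treat one step $\rightsquigarrow$ at one singular point. Gluing the corresponding family into any point of $\sF(\tau')$ gives a family whose general member lies in $\sF(\tau)$.

For the first, we show that any $\cE,\cE'\in\sF(\tau)$ belong to a family over an irreducible variety all of whose members lie in $\sF(\tau)$. If $C$ is smooth, choose any filtered isomorphism of their generic fibres. Otherwise, choose a filtered homomorphism $\cE\to\cE'$ over an affine neighbourhood of the singular locus which, modulo the maximal ideal at each singular point, agrees on every $\cE_i$ with a filtered isomorphism of the stalks. It is a filtered isomorphism at these points, by Nakayama's lemma and equality of ranks. In either case we may assume that $\cE$ and $\cE'$ have the same filtered generic fibre and differ only at finitely many smooth points. Both then lie in $\cP=\cE(D)$ for some divisor $D$ supported on the smooth locus $C^{sm}$. Their $i$-th graded pieces have the same colength $\ell_i$ in $\gr_i\cP$.

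A \emph{modification of level $i$} of a filtered sheaf $\cG$ is the kernel of a map $\cG\to k(y)$, with $y\in C^{sm}$, which vanishes on $\cG_{i-1}$ but not on $\cG_i$. It changes only the $i$-th graded piece. Starting from $\cP$, perform $\ell_n$ modifications of level $n$, then $\ell_{n-1}$ of level $n-1$, and so on. The choices are parametrized by an irreducible variety, because each stage is open in a projective bundle over the product of $C^{sm}$ with the previous stage. This variety carries a family with members in $\sF(\tau)$. Refining the chain
\[
\cP=\cE+\cP_n\supset\cE+\cP_{n-1}\supset\dots\supset\cE+\cP_0=\cE
\]
into steps of colength one shows that $\cE$ is a member, and the same holds for $\cE'$.
\end{proof}

Call a lattice of rank one \emph{normal} if it is an $\tO$-module, that is, if it is isomorphic to $\tO$. This is a closed condition in families. The next lemma uses two standard degenerations.

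\begin{lemma}\label{lem:degenerate}
\begin{enumerate}
\item Every lattice degenerates to the direct sum of its graded pieces for any complete flag refining $V_\bullet$.
\item Every lattice of rank one degenerates to $\tO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis $e_1,\dots,e_r$ of $V$ adapted to the complete flag, and lattices $\Lambda^-\subset\Lambda\subset\Lambda^+$ which are direct sums of lattices in the lines $Ke_j$. Let $b\in\mathbb G_m$ act on $e_j$ by $b^{-j}$. The limit of $b\cdot\Lambda$ at $b=0$ is the associated graded lattice. The family is flat because the index is additive over graded pieces.

(2) Let $\mathfrak c$ be the conductor of $\cO\subset\tO$. The connected commutative group $(\tO/\mathfrak c)^\times$ acts on the Grassmannian of $\tO\Lambda/\mathfrak c\Lambda$. By Borel's theorem, the closure of the orbit of $\Lambda$ contains a fixed point. This is an $\tO$-module, since the units span $\tO/\mathfrak c$.
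\end{proof}

\subsection{The case of a double point}\label{sec:double}

In this subsection $x$ has multiplicity two, so that $\dim_k\tO/\fm\tO=2$. A general element $s\in\fm$ generates $\fm\tO$. Put $\cO_e=\cO+s^e\tO$ for $e\geq0$. The ring $\cO_1=k+s\tO$ is local and has colength one in $\tO$.

The element $s$ is a product of two prime elements of $\tO$, and every prime element $t$ divides $s$. The classes of $1$ and $t$ form a basis of $\tO/s\tO$. By Nakayama's lemma,
\begin{equation}\label{eq:two}
\tO=\cO+\cO t\qquad\text{for every prime element }t\in\tO.
\end{equation}

\begin{lemma}\label{lem:rankone}
Every non-normal lattice of rank one degenerates to $\cO_1$.
\end{lemma}

\begin{proof}
Dividing the lattice $\Lambda$ by a general element, we may assume $\cO\subset\Lambda\subsetneq\tO$. By \eqref{eq:two}, each module $\fm^e(\tO/\cO)=s^e(\tO/\cO)$ is cyclic. So these are the only submodules of $\tO/\cO$, and $\Lambda=\cO_e$ for some $e\geq1$, which we take minimal. It suffices to show that $\cO_e\rightsquigarrow\cO_{e-1}$ if $e\geq2$.

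Inside $\cO_{e-1}$, the local ring $\cO_e$ has colength one and its ideal $s\cO_{e-1}$ has colength two. Hence $s\cO_{e-1}$ is the maximal ideal of $\cO_e$. Let $t$ be a prime element. For general $b\in k$ the element $t+b$ is a unit of $\tO$, so $(t+b)\cO_e$ lies between $s^e\tO$ and $\tO$. The limit $\Lambda'$ of these lattices at $b=0$ is an $\cO_e$-module containing $t\cO_e$ with colength one. Thus every $z\in t^{-1}\Lambda'$ satisfies $zs\cO_{e-1}\subset\cO_e$. An $\cO_{e-1}$-module contained in $\cO_e$ contains no unit of $\cO_e$, so $zs\in s\cO_{e-1}$. Therefore $\Lambda'\subset t\cO_{e-1}$, and equality follows by comparing indices.
\end{proof}

The next lemma says that a normal graded piece can always be deformed, however it is attached to the other pieces. The construction is suggested by the almost split sequences for $\tO$, but we use no Auslander--Reiten theory.

\begin{lemma}\label{lem:move}
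Let $V_\bullet$ be a complete flag and let $\Lambda$ be a lattice such that $\gr_i\Lambda$ is normal. Then there is a flat family $\Lambda(b)$ over a neighbourhood of $0\in\mathbb A^1$ such that $\Lambda(0)=\Lambda$ and $\gr_i\Lambda(b)\cong\cO_1$ for general $b$.
\end{lemma}

\begin{proof}
For a factorization $s=tu$ into prime elements, put
\[
L(b)=u\tO+k\,(1+bt^{-1}).
\]
These subspaces lie between $t^{-1}\tO$ and $\fm t^{-1}\tO=u\tO$, so they form a family of lattices. We have $L(0)=\tO$, and $tL(b)=(t+b)\cO_1$ for general $b$.

\smallskip
\emph{Case 1: the inclusion $\gr_i\Lambda\subset\Lambda/\Lambda_{i-1}$ has no retraction.} Write $\gr_i\Lambda=\tO v$. Let $j>i$ be minimal such that $\tO v$ is not a direct summand of $N=\Lambda_j/\Lambda_{i-1}$, and put $N'=\Lambda_{j-1}/\Lambda_{i-1}$. There is an $\cO$-linear map $\lambda\colon N'\to\tO$ with $\lambda(v)=1$. On the other hand $v$ is not part of a basis of the free $\tO$-module $\tO N$. Hence $v\in t\tO N$ for a prime element $t$. Write $s=tu$. Applying \eqref{eq:two} to $u$ gives $t\tO N=tN+sN$, so
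\[
v=tm+sm'\qquad\text{with } m,m'\in N.
\]
Now $tm=v-sm'\in N$, so $\tO m\subset N$ by \eqref{eq:two}. Since also $\tO v\subset N$, we get $s\tO m'\subset N$, and hence $\cO_1m'\subset N$.

Choose $c\in k$ with $u-ct\in\cO_1$, and put $w=ctm'$. We claim that
\begin{equation}\label{eq:lift}
L(b)\,(v-bw)\subset N\qquad\text{for all }b\in k.
\end{equation}
Indeed, $v-bw=tm+(s-bct)m'$ and $tL(b)\subset\tO$. Moreover $(s-bct)L(b)\subset\cO_1$, because $(s-bct)u\tO\subset s\tO$ and
\[
(s-bct)(1+bt^{-1})=s+b(u-ct)-b^2c.
\]

If $m'$ belonged to the saturated submodule $N'\subset N$, then so would $m$, and $1=\lambda(v)$ would be divisible by $t$. Thus $m'\notin V_{j-1}/V_{i-1}$. Lift $w$ to $V_j$. We can then extend $\lambda$ to a $K$-linear form on $V$ which vanishes on $V_{i-1}$ and on $w$. The maps
\[
g_b(z)=z+b\lambda(z)w
\]
define an action of $\mathbb G_a$ on $V$. It preserves the lattices $\Lambda^-=\{z\in\Lambda:\lambda(z)w\in\Lambda\}$ and $\Lambda^+=\Lambda+\lambda(\Lambda)w$. Hence $\Lambda(b)=g_b\Lambda$ is a family.

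If $l<i$ or $l\geq j$, then $g_b$ preserves $V_l$, so $[\Lambda(b)_l:\Lambda_l]=0$. Note also that $\Lambda(b)_{i-1}=\Lambda_{i-1}$. If $i\leq l<j$, write $\Lambda_l/\Lambda_{i-1}=\tO v\oplus P_l$, where $P_l$ is the kernel of $\lambda$. The map $g_b$ fixes $P_l$ and sends $v-bw$ to $v$. So \eqref{eq:lift} gives
\[
\Lambda(b)_l/\Lambda_{i-1}\supset L(b)v\oplus P_l.
\]
The right side has index $0$ relative to $\Lambda_l/\Lambda_{i-1}$. By upper semicontinuity the left side has index at most $0$ for $b$ near $0$, so there the two sides are equal. This proves flatness. Taking $l=i$ gives $\gr_i\Lambda(b)=L(b)v$.

\smallskip
\emph{Case 2: the projection $\Lambda_i\to\gr_i\Lambda$ has no section.} The functor $\Lambda^\vee=\Hom_\cO(\Lambda,\omega_{C,x})$ is an exact duality on lattices. It reverses flags and changes the sign of indices. It preserves the isomorphism classes of the Gorenstein rings $\tO$ and $\cO_1$. Case~1 applies to the graded piece $(\gr_i\Lambda)^\vee$ of $\Lambda^\vee$, and produces a flat family $g_b\Lambda^\vee$. The dual lattices ${}^tg_{-b}\Lambda$ form the required family.

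\smallskip
\emph{Case 3: both a retraction and a section exist.} Then $\Lambda=\tO v\oplus P$ with $v\in V_i$ and $\Lambda_{i-1}\subset P$. Take $\Lambda(b)=L(b)v\oplus P$, for any factorization of $s$.
\end{proof}

\subsection{Points common to all components}

Assume \eqref{star}, and define $\rho\colon C'\to C$ as follows. If $C$ is not rational, $\rho$ is the normalization. If $C$ is rational, fix a double point $x_0$, and let $C'$ be the partial normalization which has local ring $\cO_1$ over $x_0$ and is smooth elsewhere. In both cases $p_a(C')\geq1$.

\begin{theorem}\label{thm:components}
Let $\cV_1,\dots,\cV_n$ be vector bundles on $C'$ of classes $\alpha_1,\dots,\alpha_n$. Then $\bigoplus_i\rho_*\cV_i$, filtered by its partial sums, lies in the closure of every nonempty open substack $\sW\subset\sF_{\vec\alpha}$. Equivalently, it lies on every irreducible component of $\sF_{\vec\alpha}$.
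\end{theorem}

\begin{proof}
Let $\tau'$ be the local type of $\bigoplus_i\rho_*\cV_i$. It is enough to find $\cE\in\sW$ whose local type $\tau$ degenerates to $\tau'$. Indeed, by Lemma~\ref{lem:types} the closure of $\sW$ then contains $\sF(\tau)$, and hence $\sF(\tau')$.

If $C$ is not rational, any $\cE\in\sW$ will do, by Lemma~\ref{lem:degenerate}.

Suppose that $C$ is rational. Choose $\cE\in\sW$, and a complete flag refining the flag of its generic fibre, so that $\cE_{x_0}$ has as many non-normal graded pieces as possible. If some piece were normal, we could glue the family of Lemma~\ref{lem:move} into $\cE$. Its general member would lie in $\sW$ and have more non-normal pieces, since non-normality is open. So no piece is normal. By Lemmas~\ref{lem:degenerate}(1) and~\ref{lem:rankone}, $\cE_{x_0}$ degenerates to a split sum of copies of $\cO_1$. At the other singular points we apply Lemma~\ref{lem:degenerate}.
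\end{proof}

\section{Universally closed moduli of sheaves and complexes}

We assume \eqref{star} throughout this section. The argument has the following steps.
\begin{itemize}
\item In Section~\ref{sec:farey} we choose a point in each $M_\alpha$, so that there are nonzero morphisms from smaller to larger slopes.
\item In Sections~\ref{sec:ss} and~\ref{sec:inside} we use Theorem~\ref{thm:components} to reach these points, and deduce Theorem~\ref{thm:A}.
\item In Section~\ref{sec:complexes} we treat the cohomology sheaves of a complex in the same way, and deduce Theorem~\ref{thm:B}.
\end{itemize}

\subsection{Stable sheaves along the Farey tree}\label{sec:farey}

The stability argument below is classical for smooth curves; see \cite[\S2]{Ram}.

\begin{lemma}\label{lem:farey}
There are vector bundles $\cV_\mu$ on $C'$, for $\mu\in\mathbb Q$, such that the sheaves $\cS_\mu=\rho_*\cV_\mu$ have the following properties:
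\begin{enumerate}
\item $\cS_\mu$ is stable of slope $\mu$, and its rank is the denominator $q(\mu)$ of $\mu$;
\item $\Hom(\cS_\mu,\cS_{\mu'})\neq0$ whenever $\mu\leq\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every saturated subsheaf of $\rho_*\cV$ is a $\rho_*\cO_{C'}$-module. So $\rho_*$ preserves stability, and we may work on $C'$. Choose a line bundle $\mathcal L$ with $\chi(\mathcal L)=0$ and a smooth point $p$. For $a\in\mathbb Z$ put $\cV_a=\mathcal L(ap)$.

A non-integral $\mu$ is the mediant of its Farey parents $\mu^-<\mu<\mu^+$, and it is the unique fraction of smallest denominator in the open interval $(\mu^-,\mu^+)$. Suppose by induction that $\cV_{\mu^\pm}$ are constructed. By Riemann--Roch,
\[
\chi(\cV_{\mu^+}^\vee\otimes\cV_{\mu^-})=q(\mu^-)q(\mu^+)\bigl(\mu^--\mu^++1-p_a(C')\bigr)<0.
\]
So we can choose a non-split extension $0\to\cV_{\mu^-}\to\cV_\mu\to\cV_{\mu^+}\to0$.

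If $\cV_\mu$ is not stable, it has a stable subsheaf $\mathcal A$ of rank less than $q(\mu)$ with $\mu(\mathcal A)\geq\mu$. This cannot lie in $\cV_{\mu^-}$, so $\mathcal A\to\cV_{\mu^+}$ is nonzero. This map is not an isomorphism, as the extension does not split. Hence $\mu^-<\mu(\mathcal A)<\mu^+$, which is impossible in rank less than $q(\mu)$. This proves (1).

We prove (2) by induction on $q(\mu)+q(\mu')$. It is clear if $\mu=\mu'$ or if both are integers. Otherwise, if $q(\mu)\geq q(\mu')$, then $\mu^+\leq\mu'$, and we compose $\cV_\mu\twoheadrightarrow\cV_{\mu^+}$ with a nonzero map $\cV_{\mu^+}\to\cV_{\mu'}$. If $q(\mu)<q(\mu')$, then $\mu\leq(\mu')^-$, and we compose a nonzero map $\cV_\mu\to\cV_{(\mu')^-}$ with $\cV_{(\mu')^-}\hookrightarrow\cV_{\mu'}$.
\end{proof}

For a class $\alpha$ of positive rank, let $\cS_\alpha$ be the direct sum of copies of $\cS_{\mu(\alpha)}$ which has class $\alpha$, and let $o_\alpha=\pi(\cS_\alpha)\in M_\alpha$. Every sheaf in $\pi^{-1}(o_\alpha)$ has $\cS_{\mu(\alpha)}$ both as a subsheaf and as a quotient.

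\subsection{Reduction to semistable sheaves}\label{sec:ss}

We recall a standard consequence of the theory of Harder--Narasimhan (HN) polygons \cite{Sha,HL}.

\begin{lemma}\label{lem:HN}
Let $\sV$ be a nonempty compact stack carrying a flat family of torsion-free sheaves of class $\alpha$. Among the finitely many HN types of its members, let $\vec\alpha$ be one whose polygon is maximal. Let $\sW\to\sV$ be the relative flag Quot scheme of type $\vec\alpha$. Then $\sW$ is compact, every point of $\sW$ is an HN filtration, and the locus in $\sV$ of HN type $\vec\alpha$ is closed.
\end{lemma}

\begin{proof}
The morphism $\sW\to\sV$ is proper. The polygon of any filtration of a sheaf lies on or below its HN polygon. By maximality the two agree at the points of $\sW$. A subsheaf whose class is a vertex of the HN polygon is the corresponding step of the HN filtration. So every point of $\sW$ is an HN filtration, and the locus in question is the image of $\sW$.
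\end{proof}

Let $\sF^{ss}_{\vec\alpha}\subset\sF_{\vec\alpha}$ be the open substack where all graded pieces are semistable. Their moduli define a morphism $f\colon\sF_{\vec\alpha}^{ss}\to\prod_iM_{\alpha_i}$.

\begin{proposition}\label{prop:ss}
Every admissible open substack $\sU\subset\Coh_\alpha$ is contained in $\Coh_\alpha^{ss}$.
\end{proposition}

\begin{proof}
If a sheaf $\cE$ of positive rank has torsion subsheaf $\mathcal T\neq0$, then $\Hom(\cE/\mathcal T,\mathcal T)$ is a nonzero square-zero ideal of $\End(\cE)$. So the closed points of $\sU$ are torsion-free. By openness, all its points are.

Suppose that $\sU$ contains an unstable sheaf. Lemma~\ref{lem:HN} gives an HN type $\vec\alpha$, with slopes $\mu_1>\dots>\mu_n$ and $n\geq2$, and a nonempty compact stack $\sW$, proper over $\sU$. This stack is the preimage of $\sU$ in $\sF^{ss}_{\vec\alpha}$, so it is open there. By Theorem~\ref{thm:components} its closure contains $\bigoplus_i\cS_{\alpha_i}$. Since $f(\sW)$ is closed, it contains $o=(o_{\alpha_1},\dots,o_{\alpha_n})$.

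The image of $\sW\cap f^{-1}(o)$ in $\sU$ is closed and nonempty, so it contains a closed point $\cE$ of $\sU$. By Lemma~\ref{lem:farey} there is a nonzero composite
\[
\cE/\cE_{n-1}\twoheadrightarrow\cS_{\mu_n}\longrightarrow\cS_{\mu_1}\hookrightarrow\cE_1.
\]
Endomorphisms preserve the HN filtration. Hence $\Hom(\cE/\cE_{n-1},\cE_1)$ is a nonzero square-zero two-sided ideal of $\End(\cE)$, a contradiction.
\end{proof}

\subsection{Open substacks of the semistable locus}\label{sec:inside}

Since $\Coh_\alpha^{ss}$ has a projective adequate moduli space, the following statement is all that remains of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:sheaves}
Assume \eqref{star}, and let $\alpha$ have positive rank. Every nonempty admissible open substack $\sU\subset\Coh_\alpha$ equals $\Coh_\alpha^{ss}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ss}, $\sU\subset\Coh_\alpha^{ss}$. We first show that $\cS_\alpha\in\sU$. The set $\pi(\sU)$ is closed, so it contains $o_\alpha$ by Theorem~\ref{thm:components} with $n=1$. Let $\cE$ be a closed point of $\sU$ over $o_\alpha$. As $\End(\cE)$ is semisimple, $\cE$ is a direct sum of sheaves $\cE'$ with $\End(\cE')=k$. All Jordan--H\"older factors of $\cE'$ are isomorphic to $\cS_{\mu(\alpha)}$. So there is a nonzero composite $\cE'\twoheadrightarrow\cS_{\mu(\alpha)}\hookrightarrow\cE'$, which must be an isomorphism. Thus $\cE\cong\cS_\alpha$.

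Now let $\cG=\bigoplus_i\cG_i^{\oplus n_i}$ be any polystable sheaf of class $\alpha$, where the $\cG_i$ are distinct stable sheaves of classes $\beta_i$. Put $e=\sum_in_i^2$, and let $\sU_e\subset\sU$ be the closed locus where $\dim\End\geq e$. Choose an irreducible component $\mathscr Z_i$ of $\Coh^{ss}_{\beta_i}$ containing $\cG_i$. By Theorem~\ref{thm:components} it also contains $\cS_{\beta_i}$. Consider the morphism
\[
\sigma\colon\prod_i\mathscr Z_i\longrightarrow\Coh_\alpha^{ss},\qquad(\mathcal A_i)\longmapsto\bigoplus_i\mathcal A_i^{\oplus n_i}.
\]
Its source is irreducible and its image contains $\cS_\alpha$, so $\sigma^{-1}(\sU)$ is dense. Moreover $\sigma$ maps $\sigma^{-1}(\sU)$ into $\sU_e$. Since $\pi(\sU_e)$ is closed, it contains the whole image of $\pi\circ\sigma$.

Hence some $\cG'\in\sU_e$ has the same Jordan--H\"older factors as $\cG$. Left exactness of $\Hom$ gives
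\[
e\leq\dim\End(\cG')\leq\sum_in_i\dim\Hom(\cG_i,\cG')\leq\sum_in_i^2=e.
\]
So $\cG_i$ occurs $n_i$ times in the socle of $\cG'$, which means that $\cG'\cong\cG$.

We have shown that $\sU$ contains all polystable sheaves. It is open, and every semistable sheaf specializes to a polystable one. Therefore $\sU=\Coh_\alpha^{ss}$.
\end{proof}

\begin{remark}\label{rem:P1}
On $\mathbb P^1$, a sheaf of rank $r>0$ with semisimple endomorphism algebra is of the form $\cO(a)^{\oplus r}$. So an admissible open substack lies in $\Coh_\alpha^{ss}$, which has at most one point, and the equivalence in Theorem~\ref{thm:A} holds.
\end{remark}

\subsection{Complexes on a smooth curve}\label{sec:complexes}

\begin{theorem}\label{thm:complexes}
Let $C$ be smooth of genus $g\geq1$, and let $\alpha$ have positive rank. The admissible open substacks of $\sD_\alpha$ are the finite unions of the substacks $\Coh_\alpha^{ss}[2n]$. Each of them has a projective adequate moduli space.
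\end{theorem}

\begin{proof}
Such a union is disjoint, so it has a projective adequate moduli space. Conversely, let $\sU$ be admissible, and let $\sU'\subset\sU$ be the closed complement of $\bigsqcup_n\Coh_\alpha[2n]$. Its points are the complexes in $\sU$ with at least two nonzero cohomology sheaves. By Theorem~\ref{thm:sheaves} and quasi-compactness, it suffices to prove that $\sU'$ is empty. Suppose that it is not.

\smallskip
\emph{Step 1: flat cohomology.} Over an affine base of finite type, a family of complexes is represented by a bounded complex of vector bundles $(\cP^\bullet,d)$. On each fibre we have exact sequences
\[
0\to\cH^i\to\coker d^{i-1}\to\cP^{i+1}\to\coker d^i\to0.
\]
The Hilbert polynomials of the fibres of the cokernels are upper semicontinuous and take finitely many values. Hence the sum of the Hilbert polynomials of the $\cH^i$ attains its maximum on a closed subset of $\sU'$, and along this subset each cokernel has locally constant Hilbert polynomial. Let $\sV$ be a nonempty part of this subset obtained by fixing the class of every $\cH^i$. It is closed, and we give it the reduced structure. Over $\sV$ the cokernels are flat. So the $\cH^i$ are flat and commute with base change.

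\smallskip
\emph{Step 2: closed points.} Let $E$ be a closed point of $\sV$, and hence of $\sU$. Since $C$ is a smooth curve, $E\cong\bigoplus_i\cH^i[-i]$. The endomorphisms of $E$ which vanish on cohomology form a nilpotent ideal, which must be zero. Together with $\Ext^{<0}(E,E)=0$ this gives
\begin{equation}\label{eq:orth}
\Hom(\cH^j,\cH^i)=\Ext^1(\cH^j,\cH^i)=0\qquad\text{for }i<j.
\end{equation}
It also shows that each $\End(\cH^i)$ is semisimple. As in Proposition~\ref{prop:ss}, each $\cH^i$ is then torsion or locally free. Some $\cH^i$ has positive rank, and the Euler form between a sheaf of positive rank and a nonzero torsion sheaf is nonzero in either order. By \eqref{eq:orth}, all the $\cH^i$ are locally free. By openness this holds at every point of $\sV$.

\smallskip
\emph{Step 3: a nonzero morphism.} Apply Lemma~\ref{lem:HN} successively to the nonzero $\cH^i$. We obtain HN types $\vec\alpha^{\,i}$ and a nonempty stack $\sW$, proper over $\sU$. Its points are all the complexes in $\sU$ whose cohomology sheaves have these HN types, together with their HN filtrations. The HN factors define a morphism $h\colon\sW\to\prod_{i,l}M_{\alpha^i_l}$ with closed image.

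In $\prod_i\sF^{ss}_{\vec\alpha^{\,i}}$, consider the tuples $(\cE^i)$ such that $\bigoplus_i\cE^i[-i]$ has no negative self-extensions and belongs to $\sU$. They form a nonempty open substack, whose image in $\prod_{i,l}M_{\alpha^i_l}$ lies in $h(\sW)$. By Theorem~\ref{thm:components}, the tuple $(\bigoplus_l\cS_{\alpha^i_l})_i$ lies on every irreducible component of the product, and hence in the closure of this open substack. So $h(\sW)$ contains the point $(o_{\alpha^i_l})_{i,l}$. The image in $\sU$ of the fibre of $h$ over this point is closed, so it contains a closed point $E$, which lies in $\sV$.

Choose $i<j$ such that the cohomology sheaves $\cH^i$ and $\cH^j$ of $E$ are nonzero. By \eqref{eq:orth} and Riemann--Roch, $\mu(\cH^i)-\mu(\cH^j)=g-1\geq0$. So the smallest HN slope $\mu$ of $\cH^j$ is at most the largest HN slope $\mu'$ of $\cH^i$. Lemma~\ref{lem:farey} gives a nonzero composite
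\[
\cH^j\twoheadrightarrow\cS_\mu\longrightarrow\cS_{\mu'}\hookrightarrow\cH^i,
\]
which contradicts \eqref{eq:orth}.
\end{proof}

\section{Exotic moduli on non-integral curves}\label{sec:exotic}

Line bundles form an open substack of the stack of coherent sheaves on any projective curve. They already show that integrality is needed in Theorem~\ref{thm:A}, even when every component has large genus.

\begin{example}
Let $C$ be the union of two smooth curves meeting in one node. As is well known, the line bundles of each bidegree $(a,d-a)$ form a $\mathbb G_m$-gerbe over an abelian variety. Varying $a$ gives infinitely many disjoint open substacks with the same Hilbert polynomial, each with a projective good moduli space.
\end{example}

\begin{example}
Let $X$ be a smooth projective connected curve of genus $g\geq2$, and let $\mathcal N$ be a general line bundle of degree $g-1$, so that $H^0(\mathcal N)=H^1(\mathcal N)=0$. The split ribbon $C=\Spec_X(\cO_X\oplus\mathcal N)$, where $\mathcal N^2=0$ as an ideal, is irreducible and locally planar. The sequence
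\[
0\to\mathcal N\to\cO_C^\times\to\cO_X^\times\to1,
\]
applied over any affine base, shows that restriction identifies the Picard stacks of $C$ and $X$. So the line bundles $\mathcal L$ on $C$ with $\deg\mathcal L|_X=0$ form an open substack whose good moduli space is the Jacobian of $X$.

None of these sheaves is semistable for any polarization. Indeed, $\chi(\mathcal L)=1-g<0$, while the subsheaf $\mathcal N\otimes\mathcal L$ has Euler characteristic $0$.
\end{example}

\end{document}
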